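\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\floatname{algorithm}{Mechanism}

\begin{document}

\title{Envy-Free Cake Cutting with Incentive Ratio Approaching One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic cake-cutting mechanisms for strategic agents with piecewise-constant valuations.
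Truthfulness and envy-freeness are incompatible in this model, which raises the question of how small the \emph{incentive ratio} of an envy-free mechanism can be.
A ratio of $4/3$ is known for two agents.
For $n \geq 3$ agents, the best known guarantee comes from \emph{Maximum Nash Welfare (MNW)}, whose ratio tends to $2$ as $n$ grows.

In this work, we show that the optimal ratio tends to $1$.
For every $n \geq 2$ and $\epsilon > 0$, we give a deterministic envy-free mechanism that allocates the whole cake and has incentive ratio at most $(1 + \epsilon) \frac{n}{n-1}$.
Moreover, the same guarantees can be achieved while giving every agent an $\Omega(\epsilon)$ fraction of his MNW utility, independently of $n$.
The latter result follows from a general reduction, which turns a fractional rule that resists collusion by pairs of agents into a deterministic cake-cutting mechanism that resists unilateral manipulation.
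\end{abstract}

\section{Introduction}

Cake cutting is the standard model for sharing a divisible and heterogeneous resource, such as land or time.
The cake is the interval $[0,1]$, and each of $n$ agents has a private value density on it.
The central fairness requirement is \emph{envy-freeness (EF)}: nobody should prefer the piece of another agent to his own.

EF is only meaningful if the reported valuations are close to the real ones, so one would like a mechanism that is also \emph{truthful}.
With randomness this is possible: cut the cake into $n$ pieces that are equally valuable to everybody, and assign them at random~\cite{MT10,CLPP13}.
Whether a deterministic mechanism exists was asked by Chen, Lai, Parkes, and Procaccia~\cite{CLPP13}, and Bu, Song, and Tao~\cite{BST23} showed that none exists for two agents with piecewise-constant valuations.

The difficulty is that a deterministic mechanism is predictable.
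Suppose that everybody reports the uniform valuation, and agent $1$ receives the piece $A$.
If agent $1$ in fact cares only about $A$, then this report gives him all of his value.
In particular, splitting every reported interval evenly, which is truthful for homogeneous goods, lets an agent in cake cutting multiply his utility by $n$.

The \emph{incentive ratio} measures such gains.
It is the largest factor by which an agent can increase his utility by misreporting.
Bei, Tao, Wu, and Yang~\cite{BTWY25} initiated the study of the optimal incentive ratio of EF cake-cutting mechanisms.
They proved that the ratio of \emph{Maximum Nash Welfare (MNW)} lies between $2 - 1/n$ and $2$, and they gave a mechanism with ratio $4/3$ for two agents.
To our knowledge, no improvement over MNW has been found for any $n \geq 3$.
The same number $2$ is the incentive ratio of Fisher markets~\cite{CDT22}, Probabilistic Serial~\cite{HWWZ24}, and Round-Robin~\cite{XL20}.
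It is therefore natural to ask whether $2$, or any other constant larger than $1$, is a barrier for envy-free cake cutting with many agents.

\subsection{Our Contributions}

We show that there is no such barrier.
Our results are summarized in Table~\ref{tab:results}.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
 & Agents & Incentive ratio & Fraction of MNW utility \\ \midrule
MNW~\cite{BTWY25} & any $n$ & between $2 - \frac1n$ and $2$ & $1$ \\
Two-agent mechanism~\cite{BTWY25} & $n = 2$ & $4/3$ & -- \\
Theorem~\ref{thm:basic} & any $n$ & at most $(1+\epsilon)\frac{n}{n-1}$ & $1/n$ \\
Theorem~\ref{thm:main} & any $n$ & at most $(1+\epsilon)\frac{n}{n-1}$ & $\epsilon/200$ \\ \bottomrule
\end{tabular}
\caption{Deterministic envy-free mechanisms for piecewise-constant valuations. Here $\epsilon \in (0,1]$ is arbitrary, and Theorem~\ref{thm:basic} also allows $\epsilon = 0$ when all breakpoints are rational. Our mechanisms allocate the whole cake.}
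\label{tab:results}
\end{table}

We first give a deterministic EF mechanism with incentive ratio at most $(1+\epsilon)\frac{n}{n-1}$ (Theorem~\ref{thm:basic}).
For small $\epsilon$, this improves on MNW for every $n \geq 3$, and it shows that the optimal ratio converges to $1$ as $n \to \infty$.
Together with the two-agent mechanism of~\cite{BTWY25}, it also lowers the best bound that holds for all $n$ from $2$ to $3/2 + \epsilon$.
We do not determine the optimal ratio for a fixed $n$.

Our discretization resembles the one used by Huang, Tao, Yang, and Zhou~\cite{HTYZ25} to reduce Probabilistic Serial to Round-Robin.
They cut each homogeneous good into a factorially divisible number of copies, so that taking turns reproduces fractional shares exactly.
In a cake, the copies look identical only to an agent whose \emph{true} valuation is coarser than the cuts, and a liar can hide how fine his valuation is.
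We therefore make sure that every piece is spread out at the resolution of the finest valuation reported by the \emph{other} agents.
This neutralizes every agent except the one with the finest valuation.
We let this single agent choose first, from a menu that nearly contains everything he could get by lying.
He removes only a $1/n$ fraction of the cake, so the share of any other agent in any region rises from $1/n$ to at most $1/(n-1)$.

This mechanism gives most agents only their proportional share.
To recover efficiency, we extend the idea to a general reduction from cake cutting to fractional allocation (Theorem~\ref{thm:reduction}).
In the reduction, the underlying fractional rule may see two false reports, one from the liar and one that stands in for the chooser.
What we need is thus a bound on the gain of each member of a coalition of size two, in the spirit of the \emph{strong group incentive ratio} of~\cite{HTYZ25}.
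We obtain a suitable rule by running the Partial Allocation mechanism of Cole, Gkatzelis, and Goel~\cite{CGG13} on a random sample of agents and taking the expectation (Theorem~\ref{thm:sampled}).
The result is a deterministic EF mechanism with the same ratio $(1+\epsilon)\frac{n}{n-1}$ that gives every agent an $\epsilon/200$ fraction of his MNW utility (Theorem~\ref{thm:main}).
In comparison, the trade-off between incentives and Nash welfare in~\cite{BTWY25} needs randomness to go below the ratio $2$, and it discards cake.

\subsection{Related Work}

Deterministic truthful EF mechanisms exist for piecewise-uniform valuations~\cite{CLPP13,BHS20}.
For piecewise-constant valuations, impossibility results under additional assumptions~\cite{AY14,ML17,BCH17} preceded the one in~\cite{BST23}.
Weaker incentive guarantees include additive approximate strategyproofness~\cite{ML17}, non-obvious manipulability~\cite{OS22}, and risk-averse truthfulness~\cite{BST23}.
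Bei et al.~\cite{BCH17} show that truth-telling converges to an equilibrium when the economy is replicated, whereas our bounds hold for every profile.
If the pieces must be connected, then every EF mechanism has incentive ratio $\Theta(n)$~\cite{BTWY25}.
For indivisible goods, recent work combines truthfulness in expectation with ex-post fairness~\cite{BT25,MTW26}.

Some of our ingredients have precedents elsewhere.
Giving a privilege to the agent who reports the largest level resembles the integer games of implementation theory~\cite{Mas99}, and using the reports of others in place of random bits resembles the derandomization of auctions~\cite{AFG05}.
Abebe, Cole, Gkatzelis, and Hartline~\cite{ACGH20} apply Partial Allocation to random subsets of agents in one-sided matching.

\section{Preliminaries}

There are $n \geq 2$ agents, and the cake is $[0,1]$.
A \emph{step function} is a piecewise-constant function on $[0,1]$ with finitely many breakpoints.
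We ignore finite sets of points throughout, and write $\ip{f}{g} = \int_0^1 fg$.

\paragraph{Valuations and allocations.}
A \emph{valuation} is a non-negative step function with integral $1$, and $\one$ denotes the uniform valuation.
A \emph{piece} $X$ is a finite union of intervals.
Its length is $|X|$, its indicator is $\one_X$, and we write $f(X) = \ip{f}{\one_X}$.
A profile is denoted by $\bfv = (v_1, \ldots, v_n)$.
An \emph{allocation} is a partition $(A_1, \ldots, A_n)$ of the whole cake into pieces, and it is EF if $v_a(A_a) \geq v_a(A_b)$ for all $a, b \in [n]$.
An \emph{MNW allocation} maximizes $\prod_a v_a(A_a)$.
Agent $a$ has the same utility in all MNW allocations (see~\cite{BTWY25}), which we call his \emph{MNW utility}.

\paragraph{Fractional allocations.}
A \emph{fractional allocation} is a tuple $z = (z_1, \ldots, z_n)$ of non-negative step functions with $\sum_a z_a = 1$.
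It is EF if $\ip{v_a}{z_a} \geq \ip{v_a}{z_b}$ for all $a, b$.
Averaging over $b$ shows that every agent has utility at least $1/n$ in an EF allocation, fractional or not.

\paragraph{Mechanisms.}
A \emph{mechanism} $\calM$ deterministically maps each profile to an allocation, and a \emph{fractional rule} $F$ maps each profile to a fractional allocation.
Either is called EF if its output is always EF for the reported profile.

\begin{definition}[Incentive Ratio]
The \emph{incentive ratio} of $\calM$ is the smallest $R \geq 1$ such that
$v_a(\calM_a(v_a', \bfv_{-a})) \leq R \cdot v_a(\calM_a(\bfv))$
for every profile $\bfv$, agent $a$, and valuation $v_a'$.
\end{definition}

\subsection{Levels and Partitions}

In this subsection, we define how fine a valuation is.
For $\ell \geq 1$, let $\calG_\ell$ be the partition of the cake into $\ell!$ intervals of equal length, so that $\calG_{\ell+1}$ refines $\calG_\ell$.
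For a valuation $v$, let $v^{(\ell)}$ be the smallest function that is at least $v$ and is constant on every interval of $\calG_\ell$.
The integral of $v^{(\ell)}$ is non-increasing in $\ell$.
It tends to $1$, since $v^{(\ell)}$ differs from $v$ only on the intervals that have a breakpoint of $v$ in their interior.

\begin{definition}[Level and Chooser]
Fix a \emph{tolerance} $\epsilon > 0$.
The \emph{level} of a valuation $v$ is the smallest $\ell$ with $\int_0^1 v^{(\ell)} \leq 1 + \epsilon$.
The \emph{chooser} of a profile is the agent of highest level, with ties broken by index.
\end{definition}

If the breakpoints of $v$ are rational, then $v^{(\ell)} = v$ for large $\ell$, so its level is also defined for $\epsilon = 0$.

Given a profile $\bfv$ and an agent $a$, let $\ell_a$ be the highest level among the agents other than $a$.
Let $\calP_a$ be the partition obtained by cutting $\calG_{\ell_a}$ further at the breakpoints of all $v_b$ with $b \neq a$.
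Let $\calP$ be the partition obtained by cutting $\calG_\ell$ at the breakpoints of all $n$ valuations, where $\ell$ is the level of the chooser.
We say that a function is \emph{flat on} a partition if it is constant on each of its intervals.

\begin{lemma}\label{lem:partitions}
For every profile $\bfv$ and agent $a$:
\begin{enumerate}
\item $\calP_a$ depends only on $\bfv_{-a}$, and $v_b$ is flat on $\calP_a$ for every $b \neq a$;
\item $\calP$ refines $\calP_a$, and $v_a$ is flat on $\calP$;
\item if $a$ is not the chooser, then there is a function $v_a^+ \geq v_a$ that is flat on $\calP_a$ and has integral at most $1 + \epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims follow from the definitions.
For the third, the level of $a$ is at most the level of the chooser, which is $\ell_a$.
Hence $v_a^+ = v_a^{(\ell_a)}$ works.
\end{proof}

We use two operations, both with respect to $\calP$.
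To \emph{realize} a fractional allocation $z$, cut $\calP$ further at the breakpoints of $z_1, \ldots, z_n$, and split each resulting interval from left to right in the proportions given by $z$.
This gives an allocation $A$ with
\begin{align}\label{eq:realize}
f(A_a) = \ip{f}{z_a} \quad \text{for every agent } a \text{ and every } f \text{ that is flat on } \calP.
\end{align}
To \emph{thin} a piece $Y$ by a factor $t \in [0,1]$, cut $Y$ at the endpoints of the intervals of $\calP$, and keep the leftmost $t$ fraction of each resulting interval.
The resulting piece $Y'$ satisfies $f(Y') = t \cdot f(Y)$ for every $f$ that is flat on $\calP$.

\section{The Finest-Chooser Mechanism}

In this section, we analyze Mechanism~\ref{alg:basic} and prove the following theorem.

\begin{theorem}\label{thm:basic}
For all $n \geq 2$ and $\epsilon > 0$, Mechanism~\ref{alg:basic} with tolerance $\epsilon$ is EF and has incentive ratio at most $(1+\epsilon) \frac{n}{n-1}$.
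If all true and reported valuations have rational breakpoints, then this also holds for $\epsilon = 0$.
\end{theorem}

\begin{algorithm}[t]
\caption{Finest Chooser}
\label{alg:basic}
\begin{algorithmic}[1]
\Require A profile $\bfv$
\Ensure An allocation $A$
\State Let $i$ be the chooser.
\State From each $I \in \calP_i$, give $i$ a piece of length $|I|/n$ that maximizes $v_i$, breaking ties to the left.
\State Cut the remaining cake at the endpoints of the intervals of $\calP$.
\State Cut each resulting interval into $n-1$ copies of equal length, and give one to each $k \neq i$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:basic}: Envy-Freeness}

All reported valuations are flat on $\calP$.
Hence $v_a(A_k) = (1 - v_a(A_i))/(n-1)$ for every agent $a$ and every $k \neq i$.
If $a \neq i$, then $v_a$ is flat on $\calP_i$, so $v_a(A_i) = 1/n$, and $a$ values all $n$ pieces at exactly $1/n$.
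The chooser takes the best $1/n$ fraction of each interval of $\calP_i$, so $v_i(A_i) \geq 1/n$, and he values every other piece at most $1/n$.

\subsection{Proof of Theorem~\ref{thm:basic}: Incentive Ratio}

The key property is that every piece is spread out on a partition that its owner cannot influence.

\begin{lemma}\label{lem:spread}
For every profile, agent $a$, and interval $I \in \calP_a$, we have $|A_a \cap I| \leq |I|/(n-1)$.
\end{lemma}

\begin{proof}
If $a$ is the chooser, then $|A_a \cap I| = |I|/n$.
Otherwise, $a$ receives at most a $1/(n-1)$ fraction of each interval of $\calP$, and $\calP$ refines $\calP_a$.
\end{proof}

Fix a true profile $\bfv$ with outcome $A$, and let $Y$ be the piece that agent $a$ obtains by some misreport.
The misreport does not change $\calP_a$.
Applying Lemma~\ref{lem:spread} to the manipulated profile gives
\begin{align}\label{eq:spread}
|Y \cap I| \leq \frac{|I|}{n-1} \quad \text{for every } I \in \calP_a.
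\end{align}
We distinguish two cases according to the role of $a$ in the true profile.
\begin{itemize}
\item \textbf{Case 1: $a$ is not the chooser.}
With $v_a^+$ from Lemma~\ref{lem:partitions}, inequality \eqref{eq:spread} gives
\begin{align*}
v_a(Y) \leq v_a^+(Y) \leq \frac{1+\epsilon}{n-1} = (1+\epsilon)\frac{n}{n-1} \cdot v_a(A_a).
\end{align*}
\item \textbf{Case 2: $a$ is the chooser.}
Thin $Y$ by the factor $(n-1)/n$ with respect to the partition $\calP$ of the true profile.
By \eqref{eq:spread}, the resulting piece $Y'$ contains at most a $1/n$ fraction of each $I \in \calP_a$.
Since $A_a$ is a most valuable piece with this property, $v_a(A_a) \geq v_a(Y') = \frac{n-1}{n} \cdot v_a(Y)$.
\end{itemize}
This proves Theorem~\ref{thm:basic}. \qed

\section{Reducing Cake Cutting to Fractional Allocation}

In this section, we replace the equal shares of Mechanism~\ref{alg:basic} by the shares of a more general fractional rule.
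We need the following properties.

\begin{definition}[Stable Rule]
Let $\delta > 0$ and $\rho \geq 1$.
A fractional rule $F$ is \emph{$(\delta, \rho)$-stable} if the following hold for every profile $\bfv$.
\begin{enumerate}
\item[(S1)] Every breakpoint of every $F_a(\bfv)$ is a breakpoint of some $v_b$.
\item[(S2)] $F(\bfv)$ is EF.
\item[(S3)] $F_a(\bfv) \leq \delta$ pointwise for every agent $a$.
\item[(S4)] For every coalition $C$ with $|C| \leq 2$, every profile $\bfv'$ that agrees with $\bfv$ outside $C$, and all $a, b \in C$ (possibly equal),
$\ip{v_a}{F_b(\bfv')} \leq \rho \cdot \ip{v_a}{F_a(\bfv)}$.
\end{enumerate}
\end{definition}

Property (S4) strengthens the requirement that the strong group incentive ratio~\cite{HTYZ25} for pairs is at most $\rho$: the partner may be worse off, and the two agents may exchange their bundles.
Note that (S3) implies $\delta \geq 1/n$.

\begin{theorem}\label{thm:reduction}
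Let $F$ be $(\delta, \rho)$-stable with $\delta \leq 1/4$, and set $\sigma = \rho + 4\delta$ and $\theta = (1-\delta)/\rho$.
Then there is an EF mechanism with incentive ratio at most $\sigma^2/\theta$ that gives every agent $a$ a utility of at least $(\theta/\sigma) \cdot \ip{v_a}{F_a(\bfv)}$.
\end{theorem}

We describe the mechanism in Section~\ref{sec:reduction} and complete the proof in Section~\ref{sec:proof-reduction}.

\subsection{Reduction}
\label{sec:reduction}

We use the tolerance $\epsilon = 1/n$.
For a profile $\bfv$, an agent $a$, and a valuation $w$, write
\begin{align*}
u_a = \ip{v_a}{F_a(\bfv)} \qquad \text{and} \qquad \phi_a(w) = \ip{w}{F_a(w, \bfv_{-a})}.
\end{align*}
Both are at least $1/n$ by (S2).
For $t > 0$, the \emph{menu} $\calK_a(t)$ consists of all pieces $X$ such that
\begin{align}
|X \cap I| &\leq t \delta |I| && \text{for every } I \in \calP_a, \label{eq:menu1} \\
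w(X) &\leq t \cdot \phi_a(w) && \text{for every valuation } w \text{ that is flat on } \calP_a. \label{eq:menu2}
\end{align}
The menus of $a$ depend only on $\bfv_{-a}$.
Thinning a piece of $\calK_a(\sigma)$ by the factor $\theta/\sigma$ gives a piece of $\calK_a(\theta)$.

The reduction is Mechanism~\ref{alg:reduction}.
The chooser $i$ takes his favorite piece from $\calK_i(\theta)$.
The other agents share the rest according to what $F$ would give them if $i$ had the uniform valuation.
If this makes the chooser envious, then the mechanism simply realizes $F(\bfv)$, and we say that it \emph{falls back}.

\begin{algorithm}[t]
\caption{Finest Chooser with a Stable Rule $F$}
\label{alg:reduction}
\begin{algorithmic}[1]
\Require A profile $\bfv$
\Ensure An allocation $A$
\State Let $i$ be the chooser, and let $X \in \calK_i(\theta)$ maximize $v_i(X)$.
\State Let $x$ be the step function that equals $|X \cap I|/|I|$ on each $I \in \calP_i$.
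\State $y \leftarrow F(\one, \bfv_{-i})$; \ $z_i \leftarrow \one_X$
\For{$k \neq i$}
\State $s_k \leftarrow (1-\delta) y_k + \dfrac{(1-\delta) y_i + \delta - x}{n-1}$; \quad $z_k \leftarrow s_k \cdot \dfrac{1 - \one_X}{1 - x}$
\EndFor
\If{$\ip{v_i}{z_k} \leq v_i(X)$ for every $k \neq i$}
\State \Return the realization of $z$
\Else
\State \Return the realization of $F(\bfv)$
\EndIf
\end{algorithmic}
\end{algorithm}

The maximum in the first line is attained.
Indeed, the objective and the constraints depend only on the lengths $|X \cap J|$ for $J \in \calP$, and the feasible length vectors form a non-empty compact set.
Ties are broken by any fixed rule.

\begin{lemma}\label{lem:tentative}
The tuple $z$ is a fractional allocation, and for every $k \neq i$:
\begin{enumerate}
\item $z_k \leq y_k + 4\delta/n$ pointwise;
\item $\ip{v_k}{z_k} \geq (1-\delta)\ip{v_k}{y_k} \geq \theta u_k$;
\item $\ip{v_k}{z_k} \geq \ip{v_k}{z_b}$ for every agent $b$.
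\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:menu1} and $\theta \leq 1$, we have $0 \leq x \leq \delta$, so $s_k \geq (1-\delta) y_k \geq 0$.
Moreover, $\sum_{k \neq i} s_k = (1-\delta) + \delta - x = 1 - x$.
Hence $\sum_{k \neq i} z_k = 1 - \one_X$, and $z$ is a fractional allocation.

For the first claim, note that $y_i \leq \delta \leq 1/4$ and $n \geq 1/\delta \geq 4$.
Therefore,
\begin{align*}
z_k \leq \frac{s_k}{1-\delta} \leq y_k + \frac{\delta + \delta/(1-\delta)}{n-1} \leq y_k + \frac{7\delta}{3} \cdot \frac{4}{3n} \leq y_k + \frac{4\delta}{n}.
\end{align*}

By (S1), all the functions $s_b$ are flat on $\calP_i$, and so is $v_k$.
The function $(1 - \one_X)/(1-x)$ has average $1$ on each interval of $\calP_i$.
It follows that
\begin{align}\label{eq:zs}
\ip{v_k}{z_b} = \ip{v_k}{s_b} \quad \text{for every } b \neq i.
\end{align}
In particular, $\ip{v_k}{z_k} \geq (1-\delta)\ip{v_k}{y_k}$.
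Now apply (S4) to the coalition $\{i,k\}$, taking $(\one, \bfv_{-i})$ as the true profile.
The deviation to $\bfv$ gives $u_k \leq \rho \ip{v_k}{y_k}$, which proves the second claim.

For the third claim, if $b \neq i$, then \eqref{eq:zs} and (S2) give $\ip{v_k}{z_k - z_b} = (1-\delta)\ip{v_k}{y_k - y_b} \geq 0$.
If $b = i$, we use the same instance of (S4) with the deviation in which $i$ reports $v_k$.
It gives $\phi_i(v_k) \leq \rho\ip{v_k}{y_k}$.
By \eqref{eq:menu2} with $w = v_k$,
\begin{align*}
v_k(X) \leq \theta \cdot \phi_i(v_k) \leq (1-\delta)\ip{v_k}{y_k} \leq \ip{v_k}{z_k},
\end{align*}
as required.
\end{proof}

The next lemma plays the role of Lemma~\ref{lem:spread}.

\begin{lemma}\label{lem:in-menu}
For every profile $\bfv$ and agent $a$, the piece of $a$ in the realization of $F(\bfv)$ and the piece of $a$ in the output of Mechanism~\ref{alg:reduction} both belong to $\calK_a(\sigma)$.
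\end{lemma}

\begin{proof}
If $a = i$ and the piece is $X$, then it belongs to $\calK_a(\theta) \subseteq \calK_a(\sigma)$.
In every other case, by Lemma~\ref{lem:tentative}, the piece $Y$ realizes a function that is at most $F_a(\bfv') + 4\delta/n$, where $\bfv'$ is either $\bfv$ or $(\one, \bfv_{-i})$.
Since $\calP$ refines $\calP_a$, equation \eqref{eq:realize} applies to all functions that are flat on $\calP_a$.
For $I \in \calP_a$, property (S3) and $1/n \leq \delta$ give
\begin{align*}
|Y \cap I| \leq \left(\delta + \frac{4\delta}{n}\right)|I| \leq (1 + 4\delta)\delta|I| \leq \sigma\delta|I|.
\end{align*}
Next, let $w$ be a valuation that is flat on $\calP_a$.
The profiles $(w, \bfv_{-a})$ and $\bfv'$ agree outside $\{a, i\}$.
Hence, by (S4) and $\phi_a(w) \geq 1/n$,
\begin{align*}
w(Y) \leq \ip{w}{F_a(\bfv')} + \frac{4\delta}{n} \leq (\rho + 4\delta)\phi_a(w) = \sigma \cdot \phi_a(w).
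\end{align*}
Thus $Y$ satisfies both \eqref{eq:menu1} and \eqref{eq:menu2} with $t = \sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}
\label{sec:proof-reduction}

Fix a true profile $\bfv$ with chooser $i$ and outcome $A$.
By \eqref{eq:realize}, realization preserves the value of every agent for every bundle.

\paragraph{Envy-freeness.}
If the mechanism falls back, then $A$ is EF by (S2).
Otherwise, the chooser has no envy by the test in the mechanism, and the other agents have none by Lemma~\ref{lem:tentative}.

\paragraph{Utilities.}
If the mechanism falls back, then every agent $a$ receives $u_a$.
Together with Lemma~\ref{lem:tentative}, this shows that in both cases
\begin{align}\label{eq:nonchooser}
v_k(A_k) \geq \theta u_k \quad \text{for every } k \neq i.
\end{align}
By thinning and the optimality of $X$,
\begin{align}\label{eq:chooser}
v_i(X) \geq \frac{\theta}{\sigma} \cdot v_i(Y) \quad \text{for every } Y \in \calK_i(\sigma).
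\end{align}
Taking $Y$ to be the piece of $i$ in the realization of $F(\bfv)$, which is allowed by Lemma~\ref{lem:in-menu}, gives $v_i(X) \geq (\theta/\sigma) u_i$.
Hence every agent $a$ receives at least $(\theta/\sigma) u_a$.

\paragraph{Incentive ratio.}
Let $Y$ be the piece that agent $a$ obtains by some misreport.
His menus do not depend on his report, so Lemma~\ref{lem:in-menu} for the manipulated profile gives $Y \in \calK_a(\sigma)$.
\begin{itemize}
\item \textbf{Case 1: $a \neq i$.}
Take $v_a^+$ from Lemma~\ref{lem:partitions}, let $\mu \leq 1 + 1/n$ be its integral, and let $w = v_a^+/\mu$.
Then $w$ is a valuation that is flat on $\calP_a$, so \eqref{eq:menu2} gives
\begin{align*}
v_a(Y) \leq \mu \cdot w(Y) \leq \sigma \ip{v_a^+}{F_a(w, \bfv_{-a})}
\leq \sigma\left(\ip{v_a}{F_a(w, \bfv_{-a})} + \frac{\delta}{n}\right)
\leq \sigma(\rho + \delta) u_a.
\end{align*}
The third inequality uses (S3) and the fact that $v_a^+ - v_a$ is non-negative with integral at most $1/n$.
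The last one uses (S4) and $u_a \geq 1/n$.
By \eqref{eq:nonchooser}, $v_a(Y) \leq (\sigma^2/\theta) \cdot v_a(A_a)$.

\item \textbf{Case 2: $a = i$.}
By \eqref{eq:chooser}, it suffices to show that $v_i(X) \leq \sigma \cdot v_i(A_i)$.
This is clear if $A_i = X$.
If the mechanism falls back, then $v_i(A_i) = u_i$, and for some $k \neq i$,
\begin{align*}
v_i(X) < \ip{v_i}{z_k} \leq \ip{v_i}{F_k(\one, \bfv_{-i})} + \frac{4\delta}{n} \leq (\rho + 4\delta) u_i = \sigma u_i,
\end{align*}
where we used Lemma~\ref{lem:tentative}, and then (S4) for the coalition $\{i,k\}$ with true profile $\bfv$.
\end{itemize}
This proves Theorem~\ref{thm:reduction}. \qed

\section{Sampled Partial Allocation}

In this section, we construct a stable rule that approximates MNW.

\begin{theorem}\label{thm:sampled}
For every $q \in (0,1)$, there is a $\left(q + \frac1n, \ \frac{1}{1-q} + 2q\right)$-stable fractional rule that gives every agent at least a $q/e$ fraction of his MNW utility.
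\end{theorem}

Combining it with the previous two sections gives our main result.

\begin{theorem}\label{thm:main}
For all $n \geq 2$ and $\epsilon \in (0,1]$, there is a deterministic EF mechanism that allocates the whole cake, has incentive ratio at most $(1+\epsilon)\frac{n}{n-1}$, and gives every agent at least an $\epsilon/200$ fraction of his MNW utility.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sampled}}

For a finite list $T$ of valuations, let $W(T)$ be the maximum product of utilities over all fractional allocations of the cake among them, with $W(\emptyset) = 1$.
Writing $T + w$ for the list with the valuation $w$ added, define
\begin{align*}
\psi(w \mid T) = \frac{W(T + w)}{W(T)}.
\end{align*}

We first recall the Partial Allocation (PA) mechanism.
Let $S \subseteq [n]$ be non-empty, and let $\bfv_S$ be the list of valuations of its members.
Regard the intervals between their breakpoints as homogeneous goods, and let $(x_a)_{a \in S}$ be a fractional allocation of these goods that attains $W(\bfv_S)$.
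Ties are broken by a fixed rule that depends only on $S$ and $\bfv_S$.
For $a \in S$, set
\begin{align*}
\pa_a(S) = f_a \cdot x_a, \qquad \text{where} \qquad f_a = \frac{\prod_{b \in S \setminus \{a\}} \ip{v_b}{x_b}}{W(\bfv_{S \setminus \{a\}})}.
\end{align*}
For $a \notin S$, set $\pa_a(S) = 0$.
We use the following known properties of PA for additive valuations and equal weights.

\begin{lemma}[\cite{CGG13}, full version]\label{lem:pa}
For all $a, b \in S$, we have $1/e \leq f_a \leq 1$ and $\ip{v_a}{\pa_a(S)} \geq \ip{v_a}{\pa_b(S)}$.
\end{lemma}

The truthfulness argument of~\cite{CGG13} gives, for every $a \in S$ and every valuation $w$,
\begin{align}\label{eq:pa-menu}
\ip{w}{\pa_a(S)} = \frac{\ip{w}{x_a} \prod_{b \in S \setminus \{a\}} \ip{v_b}{x_b}}{W(\bfv_{S \setminus \{a\}})} \leq \psi(w \mid \bfv_{S \setminus \{a\}}), \quad \text{with equality if } w = v_a.
\end{align}
We also need that additional competitors never increase this quantity.
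The proof is deferred to Appendix~\ref{sec:submodular}.

\begin{lemma}\label{lem:submodular}
For every list $T$ and all valuations $w, w'$, we have $\psi(w \mid T + w') \leq \psi(w \mid T)$.
\end{lemma}

Now let $S$ contain each agent independently with probability $q$, and define
\begin{align*}
h_a(\bfv) = \E[\pa_a(S)], \qquad r(\bfv) = 1 - \sum_{b=1}^n h_b(\bfv), \qquad F_a(\bfv) = h_a(\bfv) + \frac{r(\bfv)}{n}.
\end{align*}
The sample only serves to define an expectation, so $F$ is deterministic.
Since $0 \leq r(\bfv) \leq 1$, it is a fractional rule.
Property (S1) is immediate, and (S3) holds because $h_a(\bfv) \leq \Pr[a \in S] = q$.

\paragraph{Property (S2).}
Fix $a \neq b$.
It suffices to show that $\ip{v_a}{h_a(\bfv)} \geq \ip{v_a}{h_b(\bfv)}$.
Condition on $T = S \setminus \{a, b\}$.
If both agents are sampled, then Lemma~\ref{lem:pa} applies.
The events that only $a$ and that only $b$ is sampled are equally likely, and by \eqref{eq:pa-menu},
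\begin{align*}
\ip{v_a}{\pa_b(T \cup \{b\})} \leq \psi(v_a \mid \bfv_T) = \ip{v_a}{\pa_a(T \cup \{a\})}.
\end{align*}
Taking expectations proves (S2).

\paragraph{Property (S4).}
We may assume that $|C| = 2$.
Let $\bfv'$ agree with $\bfv$ outside $C$, let $a, b \in C$, and put $\Psi = \E[\psi(v_a \mid \bfv_{S \setminus C})]$.
The list $\bfv'_{S \setminus \{b\}}$ contains $\bfv_{S \setminus C}$, and $S \setminus C$ is independent of $S \cap C$.
Hence \eqref{eq:pa-menu} and Lemma~\ref{lem:submodular} give $\ip{v_a}{h_b(\bfv')} \leq q\Psi$.
On the other hand, the event $S \cap C = \{a\}$ alone gives $\ip{v_a}{h_a(\bfv)} \geq q(1-q)\Psi$.

The outcome of PA is the same under $\bfv$ and $\bfv'$ unless $S$ meets $C$, which happens with probability at most $2q$.
The fraction that PA leaves unallocated at any point lies in $[0,1]$, so $r(\bfv') \leq r(\bfv) + 2q$.
Therefore,
\begin{align*}
\ip{v_a}{F_b(\bfv')} \leq \frac{\ip{v_a}{h_a(\bfv)}}{1-q} + \frac{\ip{v_a}{r(\bfv)}}{n} + \frac{2q}{n}
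\leq \left(\frac{1}{1-q} + 2q\right)\ip{v_a}{F_a(\bfv)},
\end{align*}
where the last step uses $\ip{v_a}{F_a(\bfv)} \geq 1/n$, a consequence of (S2).

\paragraph{Utilities.}
By \eqref{eq:pa-menu} and Lemma~\ref{lem:submodular},
\begin{align*}
\ip{v_a}{F_a(\bfv)} \geq q \cdot \E[\psi(v_a \mid \bfv_{S \setminus \{a\}})] \geq q \cdot \psi(v_a \mid \bfv_{-a}) = q \cdot \ip{v_a}{\pa_a([n])}.
\end{align*}
By Lemma~\ref{lem:pa}, this is at least $q/e$ times the MNW utility of $a$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $n < 40/\epsilon$, we use Mechanism~\ref{alg:basic} with tolerance $\epsilon$.
Every agent receives at least $1/n > \epsilon/40$, while his MNW utility is at most $1$.

Otherwise, let $q = \epsilon/40$, so that $1/n \leq q \leq 1/40$.
The rule of Theorem~\ref{thm:sampled} is then $(\delta, \rho)$-stable for $\delta = 2q$ and $\rho = 1 + 3.1q$.
The parameters of Theorem~\ref{thm:reduction} satisfy
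\begin{align*}
\sigma = 1 + 11.1q \leq e^{11.1q} \qquad \text{and} \qquad \frac{1}{\theta} = \frac{1 + 3.1q}{1 - 2q} \leq e^{5.3q}.
\end{align*}
Hence the incentive ratio of Mechanism~\ref{alg:reduction} is at most $\sigma^2/\theta \leq e^{27.5q} \leq 2^{\epsilon} \leq 1 + \epsilon$.
Moreover, $\sigma/\theta \leq e^{0.41} < 1.6$, so every agent receives at least a $q/(1.6e) > \epsilon/200$ fraction of his MNW utility. \qed

\section{Discussion and Future Directions}

In this paper, we show that the optimal incentive ratio of deterministic envy-free cake cutting tends to $1$ as the number of agents grows, and that an $\Omega(\epsilon)$ approximation of MNW costs only a factor $1 + \epsilon$.
The rate of convergence remains open, since we prove no lower bound for a fixed $n \geq 3$.
The number of cuts made by our mechanisms depends on the levels of the valuations and not only on their numbers of breakpoints, and we make no claim that Mechanism~\ref{alg:reduction} runs in polynomial time.

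Our guarantee is also specific to unilateral manipulation.
Suppose that two agents value only the pieces that Mechanism~\ref{alg:basic} gives them when all reports are uniform, and that the other agents are uniform.
By both reporting the uniform valuation, each of them obtains utility $1$, whereas at least one of them obtains only $1/n$ by telling the truth.
It would be interesting to determine the best group incentive ratios, in the sense of~\cite{HTYZ25}, that an envy-free cake-cutting mechanism can achieve.

\appendix
\section{Proof of Lemma~\ref{lem:submodular}}
\label{sec:submodular}

We compare the prices of two Fisher markets, using the lattice argument that is standard for gross substitutes~\cite{GS99}.
For a non-negative step function $p$, a valuation $v$, and a list $T$, define
\begin{align*}
\beta_v(p) = \inf\{\beta > 0 \mid v \leq \beta p\} \in (0, \infty]
\qquad \text{and} \qquad
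D_T(p) = \int_0^1 p + \sum_{v \in T} (\ln \beta_v(p) - 1).
\end{align*}
We first verify the Eisenberg--Gale duality
\begin{align}\label{eq:dual}
\ln W(T) = \min_p D_T(p).
\end{align}
For $T = \emptyset$, both sides are $0$.
Otherwise, let $(x_v)_{v \in T}$ attain $W(T)$, and let $U_v = \ip{v}{x_v} > 0$.
For any $p$ with $D_T(p) < \infty$, we have $U_v \leq \beta_v(p)\ip{p}{x_v}$, and hence $\ln U_v \leq \ln \beta_v(p) + \ip{p}{x_v} - 1$.
Summing over $v \in T$ gives $\ln W(T) \leq D_T(p)$.
Conversely, let $p = \max_{v \in T} v/U_v$ pointwise.
Wherever $x_v > 0$, we have $v/U_v = p$, since otherwise moving a small amount of cake to an agent with a larger ratio would increase the product.
Thus $\int_0^1 p = \sum_{v \in T} \ip{v}{x_v}/U_v = |T|$.
Since also $\beta_v(p) \leq U_v$, we get $D_T(p) \leq \ln W(T)$, which proves \eqref{eq:dual}.

Now let $p$ and $p'$ minimize $D_{T+w}$ and $D_{T+w'}$, respectively.
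Let $\overline{p} = \max\{p, p'\}$ and $\underline{p} = \min\{p, p'\}$ pointwise, so that $\overline{p} + \underline{p} = p + p'$.
For every valuation $v$,
\begin{align*}
\beta_v(\overline{p}) \leq \min\{\beta_v(p), \beta_v(p')\} \qquad \text{and} \qquad \beta_v(\underline{p}) = \max\{\beta_v(p), \beta_v(p')\}.
\end{align*}
Hence $\beta_v(\overline{p})\beta_v(\underline{p}) \leq \beta_v(p)\beta_v(p')$ for every $v \in T$, while $\beta_w(\overline{p}) \leq \beta_w(p)$ and $\beta_{w'}(\overline{p}) \leq \beta_{w'}(p')$.
Together with \eqref{eq:dual}, this gives
\begin{align*}
\ln W(T + w + w') + \ln W(T)
&\leq D_{T+w+w'}(\overline{p}) + D_T(\underline{p}) \\
&\leq D_{T+w}(p) + D_{T+w'}(p')
= \ln W(T+w) + \ln W(T+w').
\end{align*}
Rearranging yields $\psi(w \mid T + w') \leq \psi(w \mid T)$. \qed

\end{document}
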